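\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qs}[thm]{Question}
\theoremstyle{definition}
\newtheorem{os}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\acn{\operatorname{acn}}
\def\asn{\operatorname{asn}}
\def\cd{\operatorname{cd}}
\def\CH{\operatorname{CH}}

\begin{document}

\title{On the Affine Covering Number of Smooth Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the number of affine open sets needed to cover a smooth complete threefold is unbounded, even among toric threefolds. This answers a question of Roth and Vakil, in the least possible dimension. For smooth quasi-projective varieties we determine which pairs of integers occur as affine stratification number and affine covering number, and we find the optimal bound for the covering number of a product. Finally, we prove the conjecture of Roth and Vakil that a complex variety has the homotopy type of a finite complex of dimension at most its own dimension plus its affine stratification number.
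\end{abstract}

\section{Introduction}

In their study of coverings and stratifications by affine schemes, Roth and Vakil ask \cite[Example 4.9]{RV}:

\emph{Is there a family of nonsingular irreducible varieties of fixed dimension with unbounded affine covering number?}

The affine covering number $\acn X$ is one less than the least number of affine open sets covering $X$. It bounds the affine stratification number $\asn X$ (see Section \ref{lower}), which in turn bounds the cohomological dimension. Here is what was known about the question.
\begin{enumerate}
\item If $X$ is quasi-projective, then $\acn X\leq \dim X$. Smooth varieties of dimension at most two are quasi-projective, so the first case of interest is that of threefolds.
\item Hironaka's smooth complete threefold \cite[Appendix B]{Har} has two points with no common affine neighbourhood. By gluing copies of it, Starr obtained reducible threefolds with arbitrarily large $\acn$. Roth and Vakil then found, for each $N$, an irreducible threefold with $N$ points no two of which lie in an affine open set \cite[Examples 4.8 and 4.9]{RV}. These points are singular, and for $N\geq 3$ their threefold does not even embed in a smooth variety.
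\item Kleiman \cite{Kl} proved that a smooth complete variety is projective if every finite subset has an affine neighbourhood. By W\l odarczyk \cite{Wl2} and Benoist \cite{Be}, a normal variety has finitely many maximal quasi-projective open sets. There are smooth complete toric threefolds which are not projective \cite{Od}, but any two points of a toric variety have a common affine neighbourhood \cite{Wl1}.
\end{enumerate}

We answer the question affirmatively in every dimension $d\geq 3$ and in every characteristic (Corollary \ref{answer}). For each $N$ we construct a smooth complete toric threefold with $N$ invariant curves, no three of which meet the same quasi-projective open set (Theorem \ref{toric}). By the last fact in the list, three cannot be replaced by two. However, dividing a variant of the construction by an involution, we get a smooth complete threefold with $N$ points no two of which lie in an affine open set (Theorem \ref{pairs}). The fans are made of two-dimensional cones which nearly fill half-planes tangent to a quadric cone.

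Roth and Vakil also point out that $\acn$ and $\asn$ can differ on quasi-projective varieties, and that it is not clear whether $\acn$, like $\asn$, is subadditive under products. Computations in Chow rings give the following results for smooth quasi-projective varieties.
\begin{enumerate}
\item All pairs $(\asn X,\acn X)=(s,a)$ with $1\leq s\leq a$ occur (Theorem \ref{values}).
\item Subadditivity fails. The obvious bound $\acn(X\times Y)+1\leq(\acn X+1)(\acn Y+1)$ is attained for all values of $\acn X$ and $\acn Y$ (Theorem \ref{product}).
\item A variety with arbitrarily large $\acn$ can have an \'etale double cover which is a union of two affine open sets (Proposition \ref{cover}).
\end{enumerate}

So $\acn$ can be much larger than $\asn$. Roth and Vakil conjectured that the smaller number already controls the homotopy type \cite[Introduction and \S 4.20]{RV}:

\emph{A separated scheme $X$ of finite type over $\CC$ has the homotopy type of a finite complex of dimension at most $\dim X+\asn X$.}

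We prove this in Theorem \ref{homotopy}. The affine case is due to Karchyauskas and Hamm, and the corresponding vanishing theorem for constructible sheaves is in \cite[\S 4.15]{RV}. We extend that vanishing to sheaves with infinitely generated stalks, which allows us to apply a theorem of Wall. The conjectures of \cite{RV} on moduli spaces of curves are not addressed here.

\section{Lower bounds for the covering number}\label{lower}

In this section $k$ is an algebraically closed field of any characteristic. Schemes are separated and of finite type over $k$, varieties are integral schemes, and points are closed points.

An \emph{affine stratification} of a scheme $X$ is a finite partition into locally closed affine subschemes $Y_{j,i}$, $j\geq 0$, such that $\overline{Y}_{j,i}\setminus Y_{j,i}$ lies in the union of the $Y_{j',i'}$ with $j'>j$. Its length is the largest $j$ that occurs, and $\asn X$ is the least possible length.

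\begin{os}\label{basic}
We will use the following facts from \cite[\S 2 and \S 4]{RV}.
\begin{enumerate}
\item[(a)] The complement of a non-empty affine open subset of a variety has pure codimension one.
\item[(b)] $\cd X\leq \asn X\leq \min\{\acn X,\dim X\}$, and $\cd X$ is at least the dimension of any complete subvariety of $X$.
\item[(c)] $\asn(X\times Y)\leq\asn X+\asn Y$.
\item[(d)] If there is an affine morphism $X\to Y$, then $\asn X\leq \asn Y$ and (clearly) $\acn X\leq\acn Y$.
\end{enumerate}
Moreover, a finite set of points of a quasi-projective scheme has an affine neighbourhood. Hence, if a finite set of points of $X$ lies in a quasi-projective open set, then each of its neighbourhoods contains an affine one.
\end{os}

\subsection{Bounds in dimension three}

We follow \cite{CLS} for toric varieties. The orbit corresponding to a cone $\sigma$ is denoted by $O(\sigma)$, and $M$ is the character lattice of the torus. The first lemma is a form of the usual convexity of ample divisors. Note that the open set in it need not be invariant.

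\begin{lem}\label{convex}
Let $X$ be a smooth toric variety and $\sigma_1,\ldots,\sigma_r$ distinct cones of its fan, none of which is a face of another. Suppose that an affine open set $U\subseteq X$ meets all the orbits $O(\sigma_i)$. Then there are pairwise distinct $u_1,\ldots,u_r\in M$ such that $u_j-u_i$ is non-negative on $\sigma_i$ for all $i,j$.
\end{lem}
\begin{proof}
Pick $x_i\in U\cap O(\sigma_i)$. For $j\neq i$, the point $x_i$ is not in the closure of $O(\sigma_j)$. As $U$ is affine, there is $g_i\in\cO(U)$ which does not vanish at $x_i$ and vanishes on $U\cap O(\sigma_j)$ for all $j\neq i$.

The reduced divisor $E=X\setminus U$ is Cartier. For $n$ large, all the $g_i$ are global sections of $\cO_X(nE)$. Since $U\cap O(\sigma_j)$ is dense in $O(\sigma_j)$, the section $g_i$ vanishes on the whole of $O(\sigma_j)$ for $j\neq i$.

We have $\cO_X(nE)\cong\cO_X(D)$ for an invariant divisor $D=\sum a_vD_v$, where $v$ runs over the primitive generators of the rays. The space $H^0(X,\cO_X(D))$ has a basis of characters. The sections vanishing on $\bigcup_{j\neq i}O(\sigma_j)$ form an invariant subspace, so this subspace is spanned by characters too. It contains $g_i$, hence it contains a character $\chi^{u_i}$ which does not vanish on $O(\sigma_i)$. The $u_i$ are pairwise distinct, since the corresponding sections have different zero sets.

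If $v$ generates a ray of $\sigma_i$, then $D_v\supseteq O(\sigma_i)$, so the section $\chi^{u_i}$ does not vanish along $D_v$. Therefore
\[ \langle u_i,v\rangle+a_v=0\leq\langle u_j,v\rangle+a_v \]
for every $j$, as required.
\end{proof}

From now on the lattice of one-parameter subgroups is $\ZZ^3$. We identify $(c_0,c_1,c_2)\in M_\RR$ with the polynomial $f(z)=c_0+c_1z+c_2z^2$. For real numbers $t$ and $m$ set
\[ P_t=(1,t,t^2),\qquad Q_t=(0,1,2t),\qquad \sigma(t,m)=\RR_{\geq0}P_t+\RR_{\geq0}(Q_t-mP_t). \]
Then $\langle f,P_t\rangle=f(t)$ and $\langle f,Q_t\rangle=f'(t)$. So, for $m>0$,
\begin{equation}\label{positive}
f\geq 0 \mbox{ on }\sigma(t,m)\quad\Longleftrightarrow\quad 0\leq f(t)\leq f'(t)/m .
\end{equation}

\begin{lem}\label{fan}
If $s\neq t$, then $\sigma(s,m)\cap\sigma(t,m')=\{0\}$ for all $m,m'$. If $t$ and $m$ are integers, then $\sigma(t,m)$ is a smooth cone.
\end{lem}
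\begin{proof}
The cone $\sigma(t,m)$ lies in the half-plane $H_t=\RR P_t+\RR_{\geq0}Q_t$. The planes spanned by $H_s$ and $H_t$ are the kernels of the linear forms $(z-s)^2$ and $(z-t)^2$, so they are distinct. Their intersection is the line spanned by
\[ w=\Big(1,\frac{s+t}{2},st\Big)=P_s+\frac{t-s}{2}\,Q_s=P_t+\frac{s-t}{2}\,Q_t. \]
If $\lambda w\in H_s\cap H_t$, then $\lambda(t-s)\geq0$ and $\lambda(s-t)\geq0$, hence $\lambda=0$.

If $t$ and $m$ are integers, then $P_t$, $Q_t-mP_t$ and $(0,0,1)$ form a basis of $\ZZ^3$.
\end{proof}

When $m$ is large, $\sigma(t,m)$ nearly contains the whole line $\RR P_t$. Any three of these lines are linearly independent, and this is incompatible with the conclusion of Lemma \ref{convex}.

\begin{lem}\label{rigid}
For every finite set $A\subseteq\RR$ there is a constant $C>0$ with the following property. Let $t_1,t_2,t_3\in A$ be distinct, let $m_1,m_2,m_3>C$, and let $f_1,f_2,f_3\in M_\RR$. If $f_j-f_i$ is non-negative on $\sigma(t_i,m_i)$ for all $i,j$, then $f_1=f_2=f_3$.
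\end{lem}
\begin{proof}
For distinct $t_1,t_2,t_3$, the formula $\|f\|=\max_l|f(t_l)|$ defines a norm on $M_\RR$. Choose $C>0$ such that $|f'(t_l)|\leq C\|f\|$ for all $f$, all $l$, and each of the finitely many triples in $A$.

Put $\delta=\max_{i,j}\|f_i-f_j\|$ and $\mu=\min_l m_l$. By (\ref{positive}), for all $j$ and $l$,
\[ 0\leq (f_j-f_l)(t_l)\leq \frac{(f_j-f_l)'(t_l)}{m_l}\leq\frac{C\delta}{\mu}. \]
Thus $(f_i-f_j)(t_l)=(f_i-f_l)(t_l)-(f_j-f_l)(t_l)$ is a difference of two numbers in $[0,C\delta/\mu]$. It follows that $\delta\leq C\delta/\mu$. Since $\mu>C$, we get $\delta=0$.
\end{proof}

\begin{thm}\label{toric}
For every $N$ there is a smooth complete toric threefold $X$ with $N$ invariant irreducible curves such that no quasi-projective open subset of $X$ meets three of them. In particular, at least $N/2$ quasi-projective open sets are needed to cover $X$.
\end{thm}
\begin{proof}
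Let $C$ be the constant of Lemma \ref{rigid} for $A=\{1,\ldots,N\}$, and fix an integer $m>C$. By Lemma \ref{fan}, the cones $\sigma_n=\sigma(n,m)$, $n\in A$, and their faces form a smooth fan. Every fan is contained in a complete one \cite{Su}. Every fan has a smooth refinement which contains all its smooth cones \cite[Theorem 11.1.9]{CLS}. So there is a smooth complete fan containing $\sigma_1,\ldots,\sigma_N$. Let $X$ be its toric variety, and take as curves the closures of the orbits $O(\sigma_n)$.

Suppose that a quasi-projective open set meets three of the curves. Then it meets the three orbits, and by Remark \ref{basic} so does an affine open set. Lemma \ref{convex} provides three distinct elements of $M$, which are equal by Lemma \ref{rigid}. This is a contradiction.
\end{proof}

To pass from triples to pairs we have to leave the class of toric varieties.

\begin{thm}\label{pairs}
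For every $N$ there is a smooth complete threefold $Y$ with $N$ points such that no quasi-projective open subset of $Y$ contains two of them. In particular $\acn Y\geq N-1$.
\end{thm}
\begin{proof}
Consider the involution $\iota(x_0,x_1,x_2)=(x_2,-x_1,x_0)$ of $\ZZ^3$. For a positive integer $n$ and $t=-1/n$ we have $\iota P_n=n^2P_t$ and $\iota Q_n=2nP_t+Q_t$. Hence
\[ \iota\,\sigma(n,m)=\sigma(-1/n,\ mn^2-2n). \]
Let $C$ be the constant of Lemma \ref{rigid} for $A=\{n,-1/n: 1\leq n\leq N\}$, and fix an integer $m>C+2$. Then $mn^2-2n\geq m-2>C$ for all $n\geq 1$. Put $\sigma_n=\sigma(n,m)$. By Lemma \ref{fan}, the $2N$ cones $\sigma_n,\iota\sigma_n$ and their faces form a smooth fan. Let $X$ be its toric variety. By Lemmas \ref{convex} and \ref{rigid}, no affine open subset of $X$ meets three of the $2N$ one-dimensional orbits.

The involution acts on $X$ and exchanges $O(\sigma_n)$ with $O(\iota\sigma_n)$. So these orbits lie in the open complement $X^\circ$ of its fixed locus. Any two points of $X$ lie in an affine open set \cite{Wl1}, and by Remark \ref{basic} the same holds in $X^\circ$. Therefore the quotient $Y^\circ=X^\circ/\iota$ exists as a variety, and $\pi:X^\circ\to Y^\circ$ is finite \'etale \cite[\S 7]{Mu}. In particular $Y^\circ$ is smooth. By Nagata's compactification theorem and resolution of singularities of threefolds \cite{CP}, $Y^\circ$ is an open subset of a smooth complete threefold $Y$.

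Choose a point $y_n\in\pi(O(\sigma_n))$ for each $n$. Suppose that $y_a$ and $y_b$, with $a\neq b$, lie in a quasi-projective open subset of $Y$. By Remark \ref{basic} they lie in an affine open set $V\subseteq Y^\circ$. Then $\pi^{-1}(V)$ is an affine open subset of $X$ meeting $O(\sigma_a)$, $O(\iota\sigma_a)$ and $O(\sigma_b)$, which is impossible.
\end{proof}

\begin{cor}\label{answer}
The affine covering number is bounded on smooth varieties of dimension $d$ if and only if $d\leq2$. For $d\geq 3$ it is already unbounded on smooth complete toric varieties.
\end{cor}
\begin{proof}
For $d\leq 2$ a smooth variety is quasi-projective, so $\acn\leq d$. For $d\geq3$ take $X\times\PP^{d-3}$, with $X$ as in Theorem \ref{toric}. It contains $X$ as a closed subvariety, so Remark \ref{basic}(d) applies.
\end{proof}

\subsection{Bounds for quasi-projective varieties}

On a quasi-projective variety finite sets give no obstruction, and we use products in the Chow ring instead. This obstruction is well known; it is the one used for a punctured K3 surface in \cite[Example 4.7]{RV}.

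\begin{lem}\label{chow}
Let $U_1,\ldots,U_r$ be non-empty affine open sets covering a smooth quasi-projective variety $X$, and let $\delta_i\in\CH^1(X)$ be the class of the reduced divisor $X\setminus U_i$. Then $\delta_1\cdots\delta_r=0$, and $\delta_i$ has positive degree on every complete irreducible curve meeting $U_i$.
\end{lem}
\begin{proof}
The product is represented by a cycle on the intersection of the divisors, which is empty. A complete curve meeting $U_i$ is contained neither in $U_i$ nor in $X\setminus U_i$, so it meets the divisor in a non-empty finite set.
\end{proof}

\begin{os}\label{bundles}
We write $\PP(E)$ for the bundle of lines in a vector bundle $E$ on a smooth variety $S$. If $E'\subseteq E$ is a subbundle of corank one, then $\PP(E)\setminus\PP(E')\to S$ is an affine morphism. By the projective bundle formula and the localization sequence \cite{Fu}, it induces an isomorphism of Chow rings. An example is Jouanolou's torsor \cite{Jo}
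\[ J_N=\{(p,H)\in\PP^N\times(\PP^N)^\vee : p\notin H\}\longrightarrow\PP^N. \]
The variety $J_N$ is smooth and affine. If $L_i$ is the pull-back of $\cO(1)$ from the $i$th factor of $J_N^{\,r}$ and $x_i=c_1(L_i)$, then
\[ \CH^*(J_N^{\,r})=\ZZ[x_1,\ldots,x_r]/(x_1^{N+1},\ldots,x_r^{N+1}). \]
In this ring a product of at most $N$ non-zero linear forms is non-zero.
\end{os}

Both $\asn X$ and $\acn X$ vanish exactly when $X$ is affine. Apart from this, the inequality $\asn X\leq\acn X$ is the only relation between them.

\begin{thm}\label{values}
For all integers $1\leq s\leq a$ there is a smooth quasi-projective variety $X$ with $\cd X=\asn X=s$ and $\acn X=a$.
\end{thm}
\begin{proof}
Let $V_1\subseteq V_2\subseteq\cdots$ be symplectic vector spaces with $\dim V_n=2n$, each a non-degenerate subspace of the next. Let $B_n$ be the variety of non-degenerate two-dimensional subspaces $W\subseteq V_n$ (the quaternionic projective space of \cite{PW}). It is the complement of a hyperplane section of the Grassmannian, so it is affine. Set
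\[ Z_{2n-1}=\{(\ell,W)\in\PP(V_n)\times B_n:\ \ell\subseteq W\}. \]
This is a $\PP^1$-bundle over $B_n$. The fibre of the first projection over $\ell$ is $\PP(V_n/\ell)\setminus\PP(\ell^\perp/\ell)$. Let $Z_{2n}\subseteq Z_{2n+1}$ be the inverse image of a hyperplane of $\PP(V_{n+1})$ containing $\PP(V_n)$. We obtain closed embeddings $Z_1\subseteq Z_2\subseteq\cdots$ of smooth varieties, and morphisms $Z_e\to\PP^e$ of the kind described in Remark \ref{bundles}.

Choose a hypersurface of $\PP(V_n)$ containing no line, for instance a general one of large degree. Its inverse image in $Z_{2n-1}$ is proper and quasi-finite over $B_n$, hence affine. The complement of this inverse image is affine too, because $Z_{2n-1}\to\PP(V_n)$ is an affine morphism. So $\asn Z_{2n-1}\leq1$ for all $n$, and therefore $\asn Z_e\leq1$ for all $e$.

Now put $e=a-s+1$ and $X=Z_e\times\PP^{s-1}$. By Remark \ref{basic}(c), $\asn X\leq s$. Since $X$ contains $\PP^1\times\PP^{s-1}$, we get $\cd X=\asn X=s$. The morphism
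\[ X\longrightarrow P=\PP^e\times\PP^{s-1} \]
is affine and induces an isomorphism of Chow rings. As $P$ is projective of dimension $a$, we have $\acn X\leq a$.

Suppose that $X$ is covered by non-empty affine open sets $U_1,\ldots,U_a$, repetitions being allowed. Assume first that $e$ is odd. Every point of $X$ lies on a complete curve which maps isomorphically to a line in a fibre $\PP^e\times\{q\}$. If $s>1$, it also lies on a line in a fibre $\{z\}\times\PP^{s-1}$. By Lemma \ref{chow}, each $\delta_i$ is then the pull-back of an ample class on $P$. Hence $\delta_1\cdots\delta_a\neq0$, contradicting the same lemma.

If $e$ is even, the case just treated shows that $X'=Z_{e-1}\times\PP^{s-1}$ cannot be covered by $a-1$ affine open sets. So each $U_i$ meets $X'$. Using the complete curves in $X'$, we see again that each $\delta_i$ is the pull-back of an ample class on $P$, and we reach the same contradiction.
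\end{proof}

\subsection{Products and finite covers}

If $X$ and $Y$ have affine morphisms to $\PP^a$ and $\PP^b$, then $X\times Y$ has one to $\PP^a\times\PP^b$, so $\acn(X\times Y)\leq a+b$. In general, however, one cannot do better than taking all the products of the members of two coverings.

\begin{thm}\label{product}
For all $a,b\geq1$ there are smooth quasi-projective varieties $X$ and $Y$ with
\[ \acn X=a,\qquad \acn Y=b,\qquad \acn(X\times Y)=ab+a+b. \]
\end{thm}
\begin{proof}
Let $N=(a+1)(b+1)$, $B=J_N^{\,a+1}$ and $B'=J_N^{\,b+1}$. Let $L_0,\ldots,L_a$ and $L'_0,\ldots,L'_b$ be the line bundles of Remark \ref{bundles} on $B$ and $B'$, with first Chern classes $x_i$ and $y_j$. Set
\[ X=\PP(L_0\oplus\cdots\oplus L_a),\qquad Y=\PP(L'_0\oplus\cdots\oplus L'_b). \]
The complements of the coordinate hyperplane bundles are affine. So $\acn X\leq a$ and $\acn Y\leq b$, and
\[ \acn(X\times Y)+1\leq(\acn X+1)(\acn Y+1)\leq N. \]
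All three equalities will follow if we show that a covering of $X\times Y$ by $r\leq N$ non-empty affine open sets has $r=N$.

Let $\xi$ and $\eta$ be the classes of $\cO(1)$ on $X$ and $Y$. The classes of Lemma \ref{chow} have the form
\[ \delta_l=\alpha_l\xi+\beta_l\eta+\lambda_l,\qquad l=1,\ldots,r, \]
where $\lambda_l$ is a linear form in the $x_i$ and $y_j$. Lines in the fibres of either projective bundle pass through every point of $X\times Y$, so $\alpha_l,\beta_l>0$.

Restrict the relation $\delta_1\cdots\delta_r=0$ to $\PP(L_i)\times\PP(L'_j)\cong B\times B'$, where $\xi=-x_i$ and $\eta=-y_j$. By Remark \ref{bundles} one of the factors must vanish. That is, for each pair $(i,j)$ there is an $l$ with
\[ \lambda_l=\alpha_lx_i+\beta_ly_j. \]
As $\alpha_l$ and $\beta_l$ are non-zero, the index $l$ determines the pair $(i,j)$. Therefore $r\geq N$.
\end{proof}

By Chevalley's theorem, a variety with an affine finite cover is affine. Nothing of the kind holds for unions of two affine open sets.

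\begin{prop}\label{cover}
For every $N\geq 1$ there is an \'etale double cover $\widetilde X\to X$ of smooth quasi-projective varieties with $\acn\widetilde X=1$ and $\acn X\geq N$.
\end{prop}
\begin{proof}
Let $T=\{t\in\mathbb A^1: 2t\neq1\}$ and $B=J_N\times J_N\times T$. As $T$ is isomorphic to $\mathbb A^1$ or to $\mathbb G_m$, we have $\CH^*(B)=\CH^*(J_N^{\,2})$. The variety $\widetilde X=\PP(L_1\oplus L_2)$ over $B$ is a union of two affine open sets and is not affine.

The involution $(p,q,t)\mapsto(q,p,1-t)$ of $B$ has no fixed points, and it lifts to $\widetilde X$ by exchanging the two summands. Let $X$ be the quotient. On $\CH^1(\widetilde X)$ the involution fixes $\xi=c_1(\cO(1))$ and exchanges $x_1$ with $x_2$.

A covering of $X$ by $r$ non-empty affine open sets pulls back to a covering of $\widetilde X$ by invariant ones. The corresponding classes are $\delta_l=\alpha_l\xi+\gamma_l(x_1+x_2)$, with $\alpha_l>0$. On $\PP(L_1)\cong B$ they restrict to the non-zero linear forms $(\gamma_l-\alpha_l)x_1+\gamma_lx_2$. Their product is zero, so $r>N$.
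\end{proof}

\section{Upper bounds for the homotopy type}

In this section $k=\CC$, and sheaves and their cohomology refer to the classical topology.

\subsection{Notation and tools}

A sheaf $\cF$ of abelian groups on a scheme $X$ is \emph{weakly constructible} if it is locally constant on each member of a finite partition of $X$ into locally closed subschemes. Its stalks need not be finitely generated. These sheaves are stable under kernels and cokernels, and every local system is one of them. We write $d(\cF)$ for the dimension of the support of $\cF$, with $d(0)=-\infty$.

\begin{os}\label{tools}
We will need the following known results.
\begin{enumerate}
\item[(a)] (Artin--Grothendieck theorem for weakly constructible sheaves; see \cite[Chapters 4 and 6]{Sc} or \cite{MS}.) If $f$ is an affine morphism and $\cF$ is weakly constructible, then $R^qf_*\cF$ is weakly constructible and $d(R^qf_*\cF)\leq d(\cF)-q$ for all $q\geq0$. In particular, on an affine scheme $\cF$ has no cohomology in degrees above $d(\cF)$.
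\item[(b)] A scheme of dimension $d$ is locally contractible and has the homotopy type of a finite complex of dimension at most $2d$. Indeed, by compactifying and triangulating \cite{Lo}, it is the complement of a subcomplex in a finite simplicial complex of that dimension.
\item[(c)] An affine scheme of dimension $d$ has the homotopy type of a finite complex of dimension at most $d$ (\cite{Ka}; see also \cite{Ham}).
\item[(d)] (Wall \cite[Theorems E and F]{Wa}.) Let $K$ be a connected finite CW complex with universal cover $\widetilde K$, and let $n\geq3$. Suppose that $H_q(\widetilde K,\ZZ)=0$ for $q>n$, and that $H^{n+1}(K,\mathcal L)=0$ for every local system $\mathcal L$. Then $K$ has the homotopy type of a finite complex of dimension at most $n$. (The finiteness obstruction vanishes because $K$ is finite.)
\end{enumerate}
\end{os}

\subsection{The conjecture of Roth and Vakil}

The next proposition is the counterpart, for weakly constructible sheaves, of the vanishing theorem in \cite[\S 4.15]{RV}.

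\begin{prop}\label{vanishing}
If $\cF$ is a weakly constructible sheaf on a scheme $X$, then $H^n(X,\cF)=0$ for all $n>d(\cF)+\asn X$.
\end{prop}
\begin{proof}
Put $e=d(\cF)$ and argue by induction on $s=\asn X$. The case $s=0$ is Remark \ref{tools}(a). If $s>0$, by \cite[Theorem 3.1]{RV} there is an affine open set $U$ whose complement $Z$ has $\asn Z\leq s-1$. The inclusion $j:U\to X$ is affine, since $X$ is separated.

Let $\mathcal C$ be the cone of $\cF\to Rj_*j^*\cF$. Its cohomology sheaves are supported on $Z$. In degrees $-1$ and $0$ they are the kernel and the cokernel of $\cF\to j_*j^*\cF$, and in degree $q>0$ they are $R^qj_*j^*\cF$. By Remark \ref{tools}(a) they are weakly constructible, and $d(\cH^q(\mathcal C))\leq e-q$ for all $q$. By induction,
\[ H^p(Z,\cH^q(\mathcal C))=0\qquad\mbox{for }p+q>e+s-1. \]
Hence $H^{n-1}(X,\mathcal C)=0$ for $n>e+s$. For such $n$ we also have $H^n(U,\cF)=0$, and we conclude by the exact sequence
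\[ H^{n-1}(X,\mathcal C)\longrightarrow H^n(X,\cF)\longrightarrow H^n(U,\cF). \qedhere\]
\end{proof}

\begin{thm}\label{homotopy}
Every separated scheme $X$ of finite type over $\CC$ has the homotopy type of a finite CW complex of dimension at most $\dim X+\asn X$.
\end{thm}
\begin{proof}
We may assume that $X$ is connected. Put $d=\dim X$, $s=\asn X$ and $n=d+s$, and recall that $s\leq d$. The cases $s=d$ and $s=0$ are Remark \ref{tools}(b) and (c). So we may assume $1\leq s<d$, which gives $n\geq3$.

Let $K$ be a finite complex homotopy equivalent to $X$. Let $C_\bullet$ be the cellular chain complex of $\widetilde K$, a bounded complex of free modules over $\Lambda=\ZZ[\pi_1(K)]$. A $\Lambda$-module $L$ corresponds to a local system $\mathcal L$ on $X$. Since $X$ is paracompact and locally contractible, Proposition \ref{vanishing} gives
\begin{equation}\label{local}
H^q(\operatorname{Hom}_\Lambda(C_\bullet,L))=H^q(X,\mathcal L)=0\qquad\mbox{for all }q>n\mbox{ and all }L.
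\end{equation}
In view of Remark \ref{tools}(d), it remains to check that $C_\bullet$ is exact in degrees above $n$.

Consider any bounded complex of projective $\Lambda$-modules satisfying the vanishing in (\ref{local}), with top term $C_q$ in degree $q>n$. Taking $L=C_q$, we see that the identity of $C_q$ factors through $\partial:C_q\to C_{q-1}$. So $\partial$ is split injective. Deleting $C_q$ and replacing $C_{q-1}$ by the cokernel of $\partial$, we obtain a shorter complex of projective modules which is chain homotopy equivalent to the given one. Repeating this step shows that $C_\bullet$ is chain homotopy equivalent to a complex which vanishes above degree $n$. Thus $H_q(\widetilde K,\ZZ)=0$ for $q>n$.
\end{proof}

To close, we return to smooth threefolds. A smooth complete toric threefold of Picard number $\rho$ has $2\rho+2$ maximal cones, so $\acn\leq 2\rho+1$. The Picard numbers in Theorem \ref{toric} are therefore unbounded, which suggests a refinement of the question of Roth and Vakil.

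\begin{qs}
Is the affine covering number of a smooth complete variety bounded in terms of its dimension and its Picard number?
\end{qs}

\end{document}
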